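\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Short proofs of subgaussian bounds for polymers.]{Short proofs of subgaussian concentration and convergence rates for directed polymers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{directed polymers, concentration, hypercontractivity, fractional moments}
\subjclass{Primary: 82B44; Secondary: 82D60, 60K35}

\begin{abstract}
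For a directed polymer in $(d+1)$ dimensions with nearly gamma disorder, Alexander and Zygouras proved that $\log Z_N$ concentrates exponentially on the scale $\sqrt{N/\log N}$, and that its mean is within $O(\sqrt{N/\log N}\,\log\log N)$ of $N$ times the free energy. We give short proofs of both results, with no additional moment hypothesis. The first comes from splitting the disorder into two independent gaussian parts, and the second from a fractional moment inequality for a single block.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(x_n)_{n\ge0}$ be simple random walk on $\ZZ^d$, $d\ge1$, and write $E_x$ for its expectation when $x_0=x$. Attach to the sites $v=(n,x)\in\ZZ\times\ZZ^d$ independent centered variables $\omega_v$ with a common law $\nu$; probability and expectation for these are written $\P$ and $\E$. At inverse temperature $\beta>0$, the directed polymer of length $N$ has partition function
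\[
 Z_N=E_0\Big[\exp\Big(\beta\sum_{n=1}^N\omega_{n,x_n}\Big)\Big].
\]

The fluctuations of $\log Z_N$ are expected to be of order $N^\chi$ with $\chi<1/2$. General bounds on the gaussian scale $N^{1/2}$ go back to Piza \cite{Pi97}. For first passage percolation, Benjamini, Kalai and Schramm \cite{BKS03} gained a factor $\log N$ in the variance, and exponential tails on the corresponding scale were obtained in \cite{BR08,DHS14}. A power of $N$ has recently been gained for rotationally invariant percolation models \cite{BSS26,AB26}, by arguments which use that invariance. For the lattice polymer, Alexander and Zygouras \cite{AZ13} proved the two theorems below, under the further assumption $\int e^{4\beta|\omega|}\,\nu(d\omega)<\infty$. Our purpose is to give simpler proofs.

The nearly gamma condition is recalled in Definition \ref{ng}. All constants depend only on $d,\beta,\nu$, and the unnumbered positive constants $C,c$ may change from line to line.

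\begin{theorem}\label{conc}
If $\nu$ is nearly gamma, there are $K_0,K_1>0$ such that for every $N\ge2$ and $t>0$,
\[
 \P\left(|\log Z_N-\E\log Z_N|>t\sqrt{\frac N{\log N}}\right)\le K_0e^{-K_1t}.
\]
\end{theorem}

The sequence $\E\log Z_N$ is superadditive, so the free energy
\begin{equation}\label{pdef}
 p=p(\beta)=\lim_{N\to\infty}\frac1N\E\log Z_N=\sup_N\frac1N\E\log Z_N
\end{equation}
is well defined. By Theorem \ref{conc} it is also the almost sure limit of $N^{-1}\log Z_N$. The second theorem quantifies \eqref{pdef}.

\begin{theorem}\label{rate}
If $\nu$ is nearly gamma, there is $K_2$ such that for every $N\ge3$,
\[
 0\le Np(\beta)-\E\log Z_N\le K_2\sqrt{\frac N{\log N}}\,\log\log N .
\]
\end{theorem}

In \cite{AZ13}, Theorem \ref{conc} is derived from the modified Poincar\'e inequality of \cite{BR08}, which requires gradient bounds under exponentially tilted measures and a series of resampling estimates. We instead write the disorder as a function of a gaussian field, and split off from that field an independent noise of variance $t/\log N$. Ordinary gaussian concentration controls the effect of the noise. Once the noise is averaged out, Markov's inequality controls what is left. The estimate needed for this last step uses two known ideas: the averaging over translates from \cite{BKS03,AZ13}, and Talagrand's hypercontractive method \cite{Ta94} in its semigroup form \cite{Ch08,CL12}. Other routes from small influences to higher moments or tails appear in \cite{Ta15,CE23}, and a crude exponential bound is combined with a sharper variance bound in \cite{AB26}.

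The proof of Theorem \ref{rate} in \cite{AZ13} follows Alexander \cite{Al11}. It sorts the blocks of a long path into good and bad ones, compares several kinds of skeleton, and constructs a path all of whose increments are efficient. We replace these steps by the fractional moment bound of Comets and Vargas \cite{CV06}, coarse-grained into boxes as in Lacoin \cite{La10}. Without boxes, that bound leads to a rate of order $\sqrt{N\log N}$; see Liu and Watbled \cite{LW09}. We choose the side of the boxes to be the first distance which is expensive to travel in a time of order $N/\log^2N$. With this choice, moving within a box is cheap by definition, and one union bound shows that only polylogarithmically many boxes matter. From \cite{Al11,AZ13} we keep the cost function $s$, the use of reflections, the cutting of paths at equally spaced hyperplanes, and the idea of changing paths only on a polylogarithmically small fraction of their length.

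Section \ref{prelim} contains the definition of nearly gamma laws and the classical gaussian facts that we quote. Theorems \ref{conc} and \ref{rate} are proved in Sections \ref{secconc} and \ref{secrate}, apart from the lemma that selects the box size, whose proof is Section \ref{seclem}.

\section{Preliminaries on Nearly Gamma and Gaussian Variables.}\label{prelim}

Let $\Phi$ be the standard normal distribution function. The following class was introduced in \cite{BR08}, and extended to signed variables in \cite{AZ13}.

\begin{definition}\label{ng}
A law $\nu$ with density $h$ and distribution function $H$ is \emph{nearly gamma} if its support is an interval $I$, $h$ is continuous on $I$, and for some $A,B\ge0$,
\[
 \Phi'\big(\Phi^{-1}(H(y))\big)\le h(y)\sqrt{B+A|y|},\qquad y\in I.
\]
\end{definition}

We use this hypothesis only through the next lemma, whose short computation also appears in \cite[Section 2]{AZ13}.

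\begin{lemma}\label{transport}
A nearly gamma law is the image of the standard normal law under a $C^1$ map $T$ with $|T'(x)|\le C(1+|x|)$.
\end{lemma}

\begin{proof}
The defining inequality forces $h>0$ in the interior of $I$. Hence $T=H^{-1}\circ\Phi$ is $C^1$, and $0<T'=\Phi'/h(T)\le\sqrt{B+A|T|}$. It follows that the locally Lipschitz function $\sqrt{1+B+A|T|}$ has derivative at most $A/2$ in absolute value almost everywhere. So it grows at most linearly, and it dominates $T'$.
\end{proof}

From now on $\omega_v=T(g_v)$, with $g_v$ independent standard normal variables. By the lemma, $T'(g_v)^2$ and $|\omega_v|$ have finite exponential moments of some order $a>0$. Let $\Gamma_n$ be the set of the $(2d)^n$ paths of $n$ steps from $(0,0)$, each identified with its set of sites $\{(i,x_i):1\le i\le n\}$, and put
\[
 M_n=\max_{\gamma\in\Gamma_n}\sum_{v\in\gamma}T'(g_v)^2 .
\]
Bounding the maximum by a sum gives $\E e^{aM_n}\le(2d\,\E e^{aT'(g_v)^2})^n$. By Jensen's inequality, therefore,
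\begin{equation}\label{Mn}
 \E M_n\le Cn,\qquad \E e^{\lambda M_n}\le e^{C\lambda n}\quad(0\le\lambda\le a).
\end{equation}
The same argument for $|\omega_v|$ shows that $p<\infty$.

For a standard gaussian vector $g$ of finite dimension and $0\le\rho\le1$, set $Q_\rho f(x)=\E f(\sqrt\rho\,x+\sqrt{1-\rho}\,g)$. Norms below are those of $L^q$ of the gaussian measure.

\begin{theorem}\label{gauss}
Let $f$ be $C^1$, with $f$ and $\nabla f$ of polynomial growth, and let $0\le\rho\le1$.

(i) (Maurey and Pisier \cite[Theorem 2.2]{Pi86}) $\E e^{f(g)-\E f(g)}\le\E e^{\pi^2|\nabla f(g)|^2/8}$.

(ii) (Nelson \cite{Ne73}) $\|Q_\rho\varphi\|_2\le\|\varphi\|_{1+\rho}$ for every $\varphi\in L^{1+\rho}$.

(iii) $\Var Q_\rho f(g)=\int_0^\rho\sum_v\|Q_u\partial_vf\|_2^2\,du$.
\end{theorem}

The standard identity (iii) is checked by expanding $f$ in orthonormal Hermite polynomials. If the coefficients are $c_\alpha$, both sides equal $\sum_{\alpha\ne0}\rho^{|\alpha|}c_\alpha^2$.

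\section{Concentration of the Log Partition Function.}\label{secconc}

Write $\sigma=\sqrt{N/\log N}$, and note that $\sigma\ge1$ for $N\ge2$. Given $0<\ep\le1$, realize the gaussian field as
\[
 g=\sqrt{1-\ep}\,g'+\sqrt\ep\,g''
\]
with $g',g''$ independent copies of $g$. For a function $X$ of finitely many $g_v$, put $X_\ep=\E[X\mid g']=Q_{1-\ep}X(g')$. In particular $X_1=\E X$. We estimate $X-X_\ep$ first.

\begin{lemma}\label{noise}
There is $c_0>0$ as follows. Let $X=\log E_0[e^{\beta\sum_{i=1}^n\omega_{i,x_i}};\mathcal A]$ for a nonempty $\mathcal A\subset\Gamma_n$. Then for real $\theta$ with $\ep\theta^2\le c_0$,
\[
 \E e^{\theta(X-X_\ep)}\le e^{C\ep\theta^2n}.
\]
\end{lemma}

\begin{proof}
Let $\mu(v)\in[0,1]$ be the probability that the path visits $v$ under the Gibbs measure on $\mathcal A$. Differentiating in $g_v$ gives $\partial_vX=\beta T'(g_v)\mu(v)$. Also
\begin{equation}\label{grad}
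 \sum_vT'(g_v)^2\mu(v)\le M_n,
\end{equation}
because the left side is a Gibbs average of sums along paths. So $|\nabla X|^2\le\beta^2M_n$. Apply Theorem \ref{gauss}(i) to $\theta X$ as a function of $g''$, and then average over $g'$. This gives $\E e^{\theta(X-X_\ep)}\le\E e^{\pi^2\beta^2\ep\theta^2M_n/8}$, and \eqref{Mn} completes the proof.
\end{proof}

For the remaining part, a first moment is enough.

\begin{proposition}\label{smooth}
Let $F=\log Z_N$. For $N\ge2$ and $0<\ep\le1$,
\[
 \E|F_\ep-\E F|\le C\sigma N^{-\ep/16}.
\]
\end{proposition}

\begin{proof}
Let $F^x$ and $\mu^x$ be the log partition function and the visit probabilities of the $N$-step polymer started at $(0,x)$. Let $e_1,\dots,e_d$ be the coordinate vectors. With $L=\lceil N^{1/4}\rceil$, define
\[
 \oF=\frac1L\sum_{j=0}^{L-1}F^{2je_1},\qquad q_v=\frac1L\sum_{j=0}^{L-1}\mu^{2je_1}(v).
\]

We first compare $F$ with $\oF$. Let $G$ be the log partition function of the $(N+1)$-step polymer started at $(-1,e_1)$. For $x\in\{0,2e_1\}$, prescribing the first step shows that $G+\log2d-\beta\omega_{0,x}-F^x\ge0$. The mean of this nonnegative variable is
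\[
 \log2d+\E\log\frac{Z_{N+1}}{Z_N}\le\log2d+\beta\,\E\max_{|y|_1\le N+1}|\omega_{N+1,y}|\le C\log N,
\]
since $|\omega_v|$ has an exponential moment. Subtracting the variables for the two values of $x$ gives $\E|F^0-F^{2e_1}|\le C\log N$. By translation invariance and the triangle inequality,
\begin{equation}\label{compare}
 \E|F-\oF|\le CL\log N\le C\sigma N^{-1/16}.
\end{equation}

Next we bound the variance of $\oF_\ep$. We have $\partial_v\oF=\beta T'(g_v)q_v$ with $0\le q_v\le1$. Put $w_v=\E[T'(g_v)^2q_v]$. Translation invariance gives
\[
 \E q_v=\frac1L\sum_{j=0}^{L-1}\E\mu^0\big(v-(0,2je_1)\big)\le\frac1L,\qquad \sum_vw_v\le\E M_N\le CN.
\]
The first bound holds because a path visits only one site at each time, and the second follows from \eqref{grad} and \eqref{Mn}. For $0\le u\le1$, H\"older's inequality yields
\[
 \E|T'(g_v)q_v|^{1+u}\le\E\big[|T'(g_v)|^{1+u}q_v\big]\le w_v^{(1+u)/2}(\E q_v)^{(1-u)/2},
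\]
and so $\|\partial_v\oF\|_{1+u}^2\le\beta^2w_vL^{-(1-u)/2}$. By Theorem \ref{gauss}(ii) and (iii),
\begin{equation}\label{var}
 \Var\oF_\ep\le CN\int_0^{1-\ep}L^{-(1-u)/2}\,du\le\frac{CN}{\log L}\,L^{-\ep/2}\le C\sigma^2N^{-\ep/8}.
\end{equation}
Finally, $\E\oF=\E F$ and conditional expectation contracts $L^1$. Hence $\E|F_\ep-\E F|\le\E|F-\oF|+(\Var\oF_\ep)^{1/2}$, and the result follows from \eqref{compare} and \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
By enlarging $K_0$ we may assume $t\ge1$. Take $\ep=\min(1,t/\log N)$, and apply Lemma \ref{noise} with $\theta=\pm c/\sigma$. Since $\ep\theta^2N\le c^2t$, for a sufficiently small constant $c$ we get
\[
 \P\big(|F-F_\ep|>t\sigma/2\big)\le2e^{-ct/2+Cc^2t}\le2e^{-ct/4}.
\]
If $\ep=1$, then $F_\ep=\E F$ and we are done. Otherwise $N^{-\ep}=e^{-t}$, so Proposition \ref{smooth} and Markov's inequality give
\[
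 \P\big(|F_\ep-\E F|>t\sigma/2\big)\le Ce^{-t/16}.
\]
Adding the two bounds proves the theorem.
\end{proof}

\section{The Rate of Convergence.}\label{secrate}

It is convenient to normalize by the free energy. For $x\in\ZZ^d$ and $S\subset\ZZ^d$ let
\[
 W_n(x,S)=e^{-np}E_x\Big[e^{\beta\sum_{i=1}^n\omega_{i,x_i}};\,x_n\in S\Big],
\]
and abbreviate $W_n(y)=W_n(0,\{y\})$ and $W_n=W_n(0,\ZZ^d)$. A superscript, as in $W_n^{(l)}$, means that $\omega_{i,x}$ is replaced by $\omega_{l+i,x}$. Set
\[
 \delta_n=-\E\log W_n=np-\E\log Z_n,\qquad s(n,y)=-\E\log W_n(y).
\]
Here $s(0,0)=0$, and $s(n,y)=\infty$ if the walk cannot be at $y$ at time $n$. By \eqref{pdef}, $s(n,y)\ge\delta_n\ge0$ and $\delta_n/n\to0$. The cost $s(n,y)$ is unchanged by permutations and sign changes of the coordinates of $y$. Concatenating paths shows that
\begin{equation}\label{subadd}
 s(n+n',y+y')\le s(n,y)+s(n',y').
\end{equation}

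Our starting point is the following form of the bound in \cite{CV06,La10}.

\begin{lemma}\label{frac}
Let $n,r\ge1$ be integers, $\Lambda=\{0,\dots,r-1\}^d$ and $0<\theta\le1$. Then
\begin{equation}\label{Sigma}
 \Sigma:=\sum_{z\in r\ZZ^d}\E\max_{x\in\Lambda}W_n(x,z+\Lambda)^\theta\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Sort the paths of length $kn$ by the boxes they occupy at times $n,2n,\dots,kn$. With $z_0=0$, the Markov property gives
\[
 W_{kn}\le\sum_{z_1,\dots,z_k\in r\ZZ^d}\ \prod_{j=1}^k\max_{x\in z_{j-1}+\Lambda}W_n^{((j-1)n)}(x,z_j+\Lambda).
\]
The factors in each product are independent, and $(\sum b_i)^\theta\le\sum b_i^\theta$ for $b_i\ge0$. Hence $\E W_{kn}^\theta\le\Sigma^k$. On the other hand, $\E W_{kn}^\theta\ge e^{-\theta\delta_{kn}}$ by Jensen's inequality. Take $k$th roots and let $k\to\infty$.
\end{proof}

Now let $N$ be large, keep $\sigma=\sqrt{N/\log N}$, and define
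\begin{equation}\label{params}
 m=\Big\lfloor\frac N{\log^2N}\Big\rfloor,\qquad J=\Big\lceil\frac Nm\Big\rceil,\qquad\eta=\frac{\log N}\sigma .
\end{equation}
Then $\log^2N\le J\le2\log^2N$, $\eta^2m\le\log N$, and $\eta\to0$. The next lemma, proved in Section \ref{seclem}, provides a box which is cheap to cross but is smaller than the range of the polymer by at most a factor of order $J$.

\begin{lemma}\label{box}
For large $N$ there is an integer $r\in[1,N]$ such that, with $\Lambda=\{0,\dots,r-1\}^d$:

(i) $s(2dm,x)\le C\sigma$ for all $x\in2\Lambda=\{0,2,\dots,2r-2\}^d$;

(ii) for $1\le n\le N$, the variable $V_n=W_n(0,\{y:y_1\ge2Jr\})$ satisfies $\E V_n^\eta\le N^{-J}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{rate}]
We already know that $\delta_N\ge0$. Since $\log\log3>0$, it suffices to prove the upper bound for large $N$. Take $r$ from Lemma \ref{box}, and consider \eqref{Sigma} with
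\[
 n=N-2dm,\qquad\theta=\frac{K_1}{2\sigma}\le\eta .
\]

Suppose first that $|z|_\infty>2Jr$. To go from $x\in\Lambda$ to $z+\Lambda$, a path must move at least $2Jr$ in a coordinate direction determined by $z$. By symmetry, Jensen's inequality and Lemma \ref{box}(ii),
\[
 \E W_n(x,z+\Lambda)^\theta\le\E V_n^\theta\le(\E V_n^\eta)^{\theta/\eta}\le e^{-K_1J/2}.
\]
At most $r^d(2n+1)^d\le(3N^2)^d$ pairs $(x,z)$ give a nonzero value, and $J\ge\log^2N$. So these $z$ contribute at most $1/2$ to $\Sigma$.

There are $(4J+1)^d$ other values of $z$, and $\Lambda$ is covered by $2^d$ translates of $2\Lambda$. Lemma \ref{frac} therefore gives
\begin{equation}\label{near}
 \frac12\le2^d(4J+1)^d\,\E Y^\theta,\qquad\text{where }Y=\max_{x\in2\Lambda}W_n^{(2dm)}(x,\ZZ^d).
\end{equation}
Let $x^*$ be the lexicographically first maximizer. Forcing the path through $(2dm,x^*)$ shows that $W_N\ge W_{2dm}(x^*)Y$. The pair $(x^*,Y)$ is independent of the disorder up to time $2dm$. Moreover, for each fixed $x\in2\Lambda$, Jensen's inequality and Lemma \ref{box}(i) give $\E W_{2dm}(x)^\theta\ge e^{-\theta s(2dm,x)}\ge c$. Hence
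\[
 c\,\E Y^\theta\le\E W_N^\theta=e^{-\theta\delta_N}\,\E e^{\theta(\log Z_N-\E\log Z_N)}\le Ce^{-\theta\delta_N},
\]
the last step by Theorem \ref{conc} and the choice of $\theta$. Together with \eqref{near} this gives $e^{\theta\delta_N}\le CJ^d$, and so $\delta_N\le C\sigma\log\log N$.
\end{proof}

\section{Proof of Lemma \ref{box}.}\label{seclem}

Apply Lemma \ref{noise} with $\ep=1$ and $\theta=\eta$ to the paths with a given endpoint. Since $\eta^2m\le\log N$, there is $C_1\ge0$ such that for large $N$,
\begin{equation}\label{piece}
 \E W_t(y)^\eta\le e^{-\eta s(t,y)+C_1\eta^2t}\le N^{C_1-s(t,y)/\sigma},\qquad1\le t\le m,\ y\in\ZZ^d.
\end{equation}
All three expressions vanish if $y$ cannot be reached.

Lemma \ref{frac} with boxes of side 1 says that $\sum_y\E W_t(y)^\eta\ge1$. This sum has at most $(2m+1)^d\le N^d$ nonzero terms. So by \eqref{piece}, some $y$ has $s(t,y)\le C_2\sigma$, where $C_2=C_1+d$. Applying \eqref{subadd} to $y$ and $-y$, we obtain
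\begin{equation}\label{wait}
 s(2t,0)\le2C_2\sigma,\qquad0\le t\le m.
\end{equation}

Put $D=3C_2+4$, and define
\[
 r=\min\{j\ge0:\ s(2m,2je_1)>2(C_2+D)\sigma\}.
\]
We have $r\ge1$ by \eqref{wait}, and $r\le m+1$ because $2(m+1)e_1$ cannot be reached in $2m$ steps. For $y\in\Lambda$, subadditivity, symmetry and the minimality of $r$ give
\[
 s(2dm,2y)\le\sum_{i=1}^ds(2m,2y_ie_i)\le2d(C_2+D)\sigma,
\]
which is (i).

For (ii), call an increment $(t,y)$ a \emph{crossing} if $1\le t\le m$ and $y_1=r$. A crossing, followed by its reflection $(t,(y_1,-y_2,\dots,-y_d))$ and then by $(2m-2t,0)$, adds up to $(2m,2re_1)$. By \eqref{subadd} and \eqref{wait},
\[
 2(C_2+D)\sigma<s(2m,2re_1)\le2s(t,y)+2C_2\sigma .
\]
Thus every crossing has $s(t,y)>D\sigma$. By \eqref{piece}, $\E W_t(y)^\eta$ is at most $N^{C_1-D}$ for a crossing, and at most $N^{C_1}$ for any increment with $1\le t\le m$.

Consider a path contributing to $V_n$. For $0\le j\le2J$, let $\tau_j$ be the first time its first coordinate equals $jr$. Cut the path at these times, and also at the multiples of $m$ in $(0,n)$, of which there are fewer than $J$. This produces at most $3J$ pieces, each of duration between 1 and $m$. Of the $2J$ disjoint intervals $(\tau_{j-1},\tau_j)$, at least $J$ contain no multiple of $m$. So at least $J$ of the pieces are crossings.

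Call the sequence of increments $(t_i,y^i)$ of the pieces the \emph{skeleton} of the path. The number of possible skeletons is at most
\[
 \big(1+m(2m+1)^d\big)^{3J}\le N^{3(d+1)J}.
\]
For a fixed skeleton, the normalized weight of all paths making these successive increments is a product of independent variables, distributed as the $W_{t_i}(y^i)$. Its moment of order $\eta$ is therefore at most $N^{3JC_1-JD}$. Since $\eta\le1$, summing over skeletons gives
\[
 \E V_n^\eta\le N^{3(d+1)J+3JC_1-JD}=N^{-J}.
\]
This proves (ii). \qed

\begin{remark}
The exponent 2 in the definition \eqref{params} of $m$ is what makes $\eta^2m\le\log N$, so that the fluctuations of a piece cost no more than the entropy of its endpoints. The factor $\log\log N$ in Theorem \ref{rate} is the logarithm of the number of boxes retained in \eqref{near}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al11} K. S. Alexander, Subgaussian rates of convergence of means in directed first passage percolation, arXiv:1101.1549 (2011).

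\bibitem{AZ13} K. S. Alexander and N. Zygouras, Subgaussian concentration and rates of convergence in directed polymers, \emph{Electron. J. Probab.} \textbf{18} (2013), no. 5, 1--28.

\bibitem{AB26} S. Armstrong and A. Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124 (2026).

\bibitem{BSS26} R. Basu, V. Sidoravicius and A. Sly, Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier, arXiv:2604.01214 (2026).

\bibitem{BR08} M. Bena\"im and R. Rossignol, Exponential concentration for first passage percolation through modified Poincar\'e inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} (2008), 544--573.

\bibitem{BKS03} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, \emph{Ann. Probab.} \textbf{31} (2003), 1970--1978.

\bibitem{Ch08} S. Chatterjee, Chaos, concentration, and multiple valleys, arXiv:0810.4221 (2008).

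\bibitem{CV06} F. Comets and V. Vargas, Majorizing multiplicative cascades for directed polymers in random media, \emph{ALEA} \textbf{2} (2006), 267--277.

\bibitem{CE23} D. Cordero-Erausquin and A. Eskenazis, Talagrand's influence inequality revisited, \emph{Anal. PDE} \textbf{16} (2023), 571--612.

\bibitem{CL12} D. Cordero-Erausquin and M. Ledoux, Hypercontractive measures, Talagrand's inequality, and influences, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{2050}, Springer (2012), 169--189.

\bibitem{DHS14} M. Damron, J. Hanson and P. Sosoe, Subdiffusive concentration in first-passage percolation, \emph{Electron. J. Probab.} \textbf{19} (2014), no. 109.

\bibitem{La10} H. Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, \emph{Comm. Math. Phys.} \textbf{294} (2010), 471--503.

\bibitem{LW09} Q. Liu and F. Watbled, Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment, \emph{Stochastic Process. Appl.} \textbf{119} (2009), 3101--3132.

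\bibitem{Ne73} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} \textbf{12} (1973), 211--227.

\bibitem{Pi86} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. \textbf{1206}, Springer (1986), 167--241.

\bibitem{Pi97} M. S. T. Piza, Directed polymers in a random environment: some results on fluctuations, \emph{J. Statist. Phys.} \textbf{89} (1997), 581--603.

\bibitem{Ta94} M. Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} \textbf{22} (1994), 1576--1587.

\bibitem{Ta15} K. Tanguy, Some superconcentration inequalities for extrema of stationary Gaussian processes, arXiv:1503.06563 (2015).

\end{thebibliography}

\end{document}
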